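# Near-optimal automatic layout of free-space optical circuits: a netlist-to-baseplate compiler with area exponent 4/3

Claude

*Autonomous unpublished manuscript*

## Abstract

Code-to-CAD tools such as PyOpticL keep a beam path connected while a layout is edited. However, a person must still choose every mirror and distance, and nothing bounds the size of the plate. We present a polynomial-time compiler that needs only the netlist. For any circuit of $n$ elements it produces a collision-free layout at one beam height, with area within a factor $C_\varepsilon n^\varepsilon$ of the smallest possible. The number of mirrors per connection does not grow with $n$. We also show that the worst-case area is $n^{4/3+o(1)}$, whereas beams confined to a grid require order $n^2$. These results are theorems in ray optics with large constants, and no implementation is reported.

## 1 Introduction

Quantum computers based on atoms, ions and photons need increasingly large optical systems. In electronics, growth became manageable once software could turn a list of connections into a layout of predictable size.

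Myers et al. [1] took a step in this direction with PyOpticL. It places each component relative to a simulated beam, and they used it to build the modular laser system of a trapped-ion qubit. The designer still supplies the route, including the order, spacing and orientation of all mirrors. To make modules compatible, the recommended conventions put the beams at one height and on a grid.

Here we remove the manual routing and determine how much area a circuit needs. We keep the single beam height but abandon the grid, which we show can waste a factor $n^{2/3-o(1)}$ in area. The saving is possible because beams pass through one another and only have to miss the mounts.

## 2 Background

### 2.1 Grid-Based Layout

Recent work automates the assembly and alignment of tabletop optics [2] and the placement and routing of photonic chips [3]. We know of no optimality guarantee for free-space layout at arbitrary angles.

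The available guarantees come from VLSI theory. On a grid, area $O(n^2)$ always suffices and is sometimes necessary [4], and the best grid area can be approximated within polylogarithmic factors [5, 6]. Drawings whose edges avoid disks around the vertices have been studied for straight edges [7]. In an optical layout every bend is an obstacle too.

### 2.2 Lines That Miss Points

Take points in the unit square, each with a line through it that stays $\delta$ away from the other points. Cohen, Pohoata and Zakharov [8] proved that there are at most $\delta^{-3/2-o(1)}$ such pairs. Pohoata [9] matched this bound using the trace and norm of a totally real number field, building on a parabola construction in [10].

We borrow that use of trace and norm, but two further things are needed. First, those configurations are fixed patterns, while a circuit needs arbitrary connections with a mirror at both ends of each segment. Second, the bound of [8] concerns full lines, while a beam stops at its mirror. We therefore construct a router and prove the bound for rays.

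## 3 The Compiler

### 3.1 Model and Guarantees

Fix a finite library of elements. Each has at most $\Delta$ *ports*, which are distinct directions from its center ($\Delta\ge2$). A *netlist* $G$ consists of $n\ge2$ elements and connections between pairs of ports, with each port used at most once.

A *layout* positions and rotates the elements in the plane and draws each connection as a polygonal path that respects the port directions. Every bend has its own mirror. Elements and mirrors are called *mounts*, and they obey one rule:

> Each mount is at distance at least 1 from every other mount and from every beam segment that does not end on it.

The unit of length covers the size of a mount and the width of a beam. Beams may cross. The *plate* is a rectangle containing the disks of diameter 1 around all mounts, and $A^*(G)$ is the infimum of its area over all layouts.

Let $\beta(G)$ be the fewest connections whose removal splits $G$ into two parts that each hold at least $1/20$ of the elements. For a single element, put $\beta=0$.

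**Theorem 1.** For every $0<\varepsilon<1$, a deterministic polynomial-time algorithm lays out any netlist in area at most $C_\varepsilon n^\varepsilon A^*(G)$. It uses $O(\varepsilon^{-3})$ mirrors per connection, and each mirror deflects its beam by at least $45^\circ$.

**Theorem 2.** Let $0<\varepsilon<1$.

- (a) Every netlist has a layout of area at most $C_\varepsilon n^{4/3+\varepsilon}$ with $O(1/\varepsilon)$ mirrors per connection.
- (b) Every layout, with any number of mirrors, has area at least $c_\varepsilon\beta(G)^{4/3-\varepsilon}$.
- (c) Every layout whose beams are parallel to the sides of the plate has area at least $c\,\beta(G)^2$.

Below, constants may depend on the library, on $\varepsilon$, and on a parameter $d$ of order $1/\varepsilon$. The constants in counts of steps and mirrors per connection are absolute.

### 3.2 Beam Coordinates

Let $d\ge2$ be a power of two. Let $R\subset\mathbb R$ be the ring generated by the square roots of the first $\log_2d$ primes. It has an integer basis $e_1=1,e_2,\dots,e_d$, consisting of the square roots of the divisors of the product of those primes.

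For $x=\sum x_ie_i$, put $\|x\|=\max|x_i|$ and $\tau(x)=x_1$. Then $\|xz\|\le C\|x\|\|z\|$, and

$$\tau(xz)=\sum_i e_i^2x_iz_i$$

is a positive definite form. Changing the signs of the square roots gives $d$ conjugates of $x$, each of size at most $C\|x\|$. For $x\ne0$ their product is a nonzero integer, so

$$|x|\ge c\|x\|^{1-d}.\tag{1}$$

A *step* is a segment that starts at $(x,y)\in R^2$ and has horizontal run $r=se_i\ne0$ and slope $a=\lambda x+be_i$, where $s,b\in\mathbb Z$ and $\lambda\in\{1,2\}$. Its *label* is

$$(i,\ s,\ \lambda,\ b,\ x_i,\ \tau(x^2),\ \tau(y)).$$

Sorting by $\tau(x^2)$ is the sphere device of Behrend [11]. Steps with $\|x\|,|s|,|b|=O(N)$ and $\|y\|=O(N^2)$ have only $O(N^7)$ labels, and the exponent 7 does not depend on $d$.

**Lemma 1.** If two steps have the same label and different starting points, neither contains an endpoint of the other.

*Proof.* Let them start at $(x,y)$ and $(z,y')$. The endpoints of the second lie above the line of the first by

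$$F_0=y'-y-(\lambda x+be_i)(z-x),\qquad F_1=F_0+\lambda(z-x)r.$$

Equal labels give $\tau(e_i(z-x))=0$, $\tau(y')=\tau(y)$ and $\tau(z^2)=\tau(x^2)$. Hence

$$\tau(F_0)=\tau(F_1)=-\lambda\,\tau(x(z-x))=\tfrac\lambda2\,\tau((z-x)^2).$$

This is positive if $z\ne x$. If $z=x$, then $F_0=F_1=y'-y\ne0$. ∎

### 3.3 Routing Arbitrary Connections

Let $B(N)=\{(x,y)\in R^2:\|x\|\le N,\ \|y\|\le N^2\}$. It has at least $N^{3d}$ points.

**Lemma 2 (router).** Take a list of pairs of points of $B(N)$ in which each point occurs at most $h$ times. Every pair can be joined by a nonempty chain of $O(d)$ steps with $\|x\|,|s|,|b|=O(N)$ and $\|y\|=O(N^2)$, so that each step is used $O(h)$ times in total.

*Proof.* By König's edge-coloring theorem, the list splits into $h$ partial permutations. It suffices to route one of them with each step used $O(1)$ times.

We use the classical Clos–Beneš decomposition [12]. A permutation of a product of $m$ finite sets is a composite of $2m-1$ permutations that each change one coordinate, in the order $1,\dots,m,\dots,1$. It is computed by repeated bipartite edge coloring.

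Write $[x,g]$ for the point $(x,x^2+g)$. Two operations are available.

1. The step with run $se_i$ and slope $2x+se_i$ takes $[x,g]$ to $[x+se_i,g]$.
2. For an integer $t\ne0$, take a step with run $t$ and slope $2x$, then a step with run $-t$ and slope $(x+t)-t$. Together they take $[x,g]$ to $[x,g+tx]$.

Choose a sufficiently large even $P=O(N)$. Let $D\subset R$ consist of the elements whose coefficients lie in $[-P/2,P/2)$. Every point of $B(N)$ is uniquely $[x,u+Pv]$ with $x,u,v\in D$.

By the decomposition and operation 1, any injective map that preserves $g$ and keeps $x$ in $D$ takes $2d-1$ rounds of steps. We can therefore exchange $x$ and $u$:

$$[x,u+Pv]\to[x,u+x+Pv]\to[u,u+x+Pv]\to[u,x+Pv].$$

The outer maps are operation 2 with $t=\pm1$. The middle map preserves $g$, and it is injective because the composite is. Taking $t=\pm P$ exchanges $x$ and $v$ in the same way.

Extend the partial permutation to $D^3$ and decompose it into five permutations that each change one of $x,u,v$. A change of $u$ or $v$ is a change of $x$ placed between two exchanges. This takes $O(d)$ rounds. In each round the beams occupy distinct points, so no step is used twice in a round. The exchanges are always performed, so no chain is empty. ∎

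### 3.4 Placing the Mirrors

Steps with different labels may still collide. Small offsets within the plane resolve all such collisions.

A *skeleton* assigns each element its own point and each connection a nonempty chain of segments. The element points and segment endpoints are its *joints*.

**Lemma 3.** Suppose a skeleton lies in a square of side $S\ge\sigma$ and satisfies the following.

- (i) Its slopes are $O(1)$.
- (ii) Each joint is at least $\sigma$ from every other joint and from every segment not containing it.
- (iii) Its segments, counted with multiplicity, are colored with $\chi$ colors so that none contains an endpoint of another of the same color.

Then the netlist has a layout in a square of side $O(\chi S/\sigma)$. A chain of $m$ segments uses $3m+5$ mirrors, each deflecting by at least $45^\circ$.

*Proof.* First fix a *fan-out* for each library element. Put one mirror on each port ray and a second mirror that sends the beam horizontally to the left. Choose the direction between the two mirrors more than $45^\circ$ from both the port direction and the leftward direction.

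For generic positions, no mount lies on a foreign beam. After a dilation, the clearance rule holds and the output heights are at least 5 apart. End the outputs at *terminal* mirrors on a vertical line at least 1 to the left of the other mounts. Let $H_0$ bound the width and height of all fan-outs, and put $H=5\chi+H_0+5$.

Stretch the skeleton horizontally until its slopes are at most $1/10$, and dilate it until $\sigma$ becomes $20H$. Shift each segment of color $i$ by $5i$ in the $y$ direction, and put a mirror at both of its ends.

Now take a joint as the origin. Its mirrors lie at points $(0,5i)$, which are distinct by (iii).

- For each connection passing through the joint, place a relay mirror at its own point $(H,3H+5l)$, with $1\le l\le\chi$. Link the two relevant mirrors to this relay.
- If an element belongs to the joint, put its fan-out in $[H,2H]\times[3H+5\chi+5,4H]$ with the terminals on $x=H$. Link each terminal to the appropriate mirror.

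Every link runs from $x=0$ to $x=H$ with slope between 2 and 4. It therefore clears the other mirrors on these two lines by at least $5/\sqrt{17}>1$, and it clears the rest of the fan-out. All deflections at the ends of links exceed $45^\circ$.

A shifted segment whose original contains the joint lies on a line through $(0,5i)$ of slope at most $1/10$. By (iii), any mirror at $(0,5i)$ is its own. It clears the other mirrors on $x=0$, and it stays below height $1.2H$ for $|x|\le2H$, far from the relays and the fan-out.

Finally, everything attached to a joint lies within $5H$ of it, and each shifted segment lies within $H$ of its original. Condition (ii) gives all remaining clearances. ∎

*Proof of Theorem 2(a).* Take the least $N$ with $N^{3d}\ge n$. Put the elements at distinct points of $B(N)$ and apply Lemma 2 with $h=\Delta$. Draw $(x,y)$ at $(N^{2d-1}x,\,N^{2d-2}y)$. The slopes are then $O(1)$ and $S=O(N^{2d})$.

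Before scaling, the height $F$ of a joint above the line of a step belongs to $R$ and has $\|F\|=O(N^2)$. By (1), after scaling it is either zero or at least $c$. The same estimate separates distinct joints, and hence also a joint from a collinear segment not containing it. So $\sigma\ge c$.

Color each step by its label and by an index that distinguishes repeated uses. Lemma 1 gives (iii) with $\chi=O(N^7)$. The area is $O(N^{4d+14})=O(n^{4/3+14/(3d)})$. ∎

### 3.5 Modular Hierarchy

Circuits with mostly local connections need less area. We nest routers in the manner of a fat-tree [13].

**Lemma 4.** Suppose the elements occupy distinct integers in $[0,W)$. Suppose that for some integer $\Lambda\ge\Delta$, at most $\Lambda w^{3/4}$ connections leave any interval of $w$ integers. Then there is a layout of area $O(\Lambda^2W^{1+11/d})$ with $O(d^3)$ mirrors per connection.

*Proof.* **Squares.** Let $\Gamma$ be a large constant divisible by 8. Put

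$$J=d^2,\qquad K=\mu^{2d}/2,\qquad M_j=\mu^{j+2d},\qquad S_j=\Gamma M_j^{2d}.$$

Here $\mu$ is the least even integer that exceeds a large constant (at least $2\Gamma$) and satisfies $K^{2J}\ge W$. Thus $\mu^{4dJ}=O(W)$.

Start with one square of level $J$. A square of level $j$ has side $S_j$. If $j\ge1$, its upper right quarter is tiled by $K^2$ *children* of level $j-1$. Number the level-0 squares so that the descendants of each square form an interval. At most $\Lambda K^{3j/2}\le\Lambda\mu^{3dj}$ connections then leave a square of level $j$.

The *origin* of a square lies at $(S_j/4,S_j/4)$ from its lower left corner. In the square's frame, $(x,y)$ denotes the point displaced from the origin by $(M_j^{2d-1}x,\,M_j^{2d-2}y)$. Each element goes at the origin of its level-0 square.

**Cables.** In a level-$j$ frame, a child's origin has integer coordinates $(t,q)$. Put $t_1=\Gamma M_j/8$. Then $t_1<t\le\Gamma M_j$, and $b=q/t_1$ is an integer of size at most $6M_j$.

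For each $(x,y)\in B(\mu^{j-1})$, define a *lane* of two steps: run $t_1$ at slope $x+b$, then run $t-t_1$ at slope $x$. The lane ends at $(x+t,\,y+tx+q)$. In the child's frame this point is

$$\big(\mu^{2d-1}x,\ \mu^{2d-2}(y+tx)\big),$$

which belongs to $B(M_{j-1})$ because $\mu\ge2\Gamma$. Distinct lanes to a child have distinct ends. There are at least $\mu^{3d(j-1)}$ lanes, so the connections leaving the child can be assigned with at most $\Lambda$ per lane.

Send each connection up the tree to the smallest square containing both of its ends, and back down. In each square that it visits, join its arrival and departure points using Lemma 2 with $N=M_j$ and $h=(K^2+1)\Lambda$. Each connection takes $O(dJ)=O(d^3)$ steps.

**Separation.** The *hub* of a square consists of its origin, its router and the lanes to its children. For large $\Gamma$, the router stays within $S_j/100$ of the origin.

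The lane starting at $(0,0)$ reaches the height of the child's origin while still $S_j/8$ to the left of all children. It then runs horizontally at one quarter of the height of that row of children. The other lanes stay within $O(S_{j-1}/\mu)\le S_{j-1}/100$ of it.

A hub therefore stays at least 1 from the boundary of its square and from the upper right quarters of its children. So distinct hubs are at least 1 apart unless they are parent and child.

Within one hub, the argument for Theorem 2(a) gives separation at least $c$. For a parent and child, use the child's frame and write $M=M_{j-1}$. All joints of both hubs lie in $R^2$, with $\|x\|=O(M\mu^{2d})$ and $\|y\|=O(M^2\mu^{2d})$. Every slope $a$ has $\mu a\in R$ and $\|\mu a\|=O(\mu M)$.

The height $F$ of a joint above a line thus has $\mu F\in R$ and $\|\mu F\|=O(M^2\mu^{2d+1})$. Applying (1) to these heights and to coordinate differences gives condition (ii) with $\sigma\ge c\mu^{-2d^2}$. The drawn slopes are $O(1)$.

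**Colors.** Color a step by the parity of its level, its label in its own frame, and an index for repeated uses. Lemma 1 and the separation of hubs give (iii) with $\chi=O(M_J^7K^2\Lambda)$. Lemma 3 produces a square of side

$$O\big(\Lambda\,\mu^{(2d+7)J+6d^2+18d}\big)=O\big(\Lambda\,\mu^{(2d+22)J}\big).$$

Squaring and using $\mu^{4dJ}=O(W)$ proves the lemma. ∎

### 3.6 Placement from the Netlist

We use the algorithm of Leighton and Rao [14]. For fixed $b'<b\le1/3$, it finds in polynomial time a cut with at least a fraction $b'$ of the vertices on each side. The size of this cut is $O(\log n)$ times that of the best cut with at least a fraction $b$ on each side.

Apply it recursively with $b=1/20$ and $b'=1/40$. This gives a binary tree of depth $O(\log n)$. The sub-netlist $G_\nu$ at node $\nu$ is split by $k_\nu=O(\beta(G_\nu)\log n)$ connections.

Give each connection cut at $\nu$ the weight $\lceil k_\nu^{1/3}\rceil$. In leaf order, give each element a block of consecutive integers whose length is one plus the weights of its connections. Place the element at the start of its block. The total length is

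$$W\le n+4\sum_\nu k_\nu^{4/3}.\tag{2}$$

Consider an interval of $w$ integers. A connection leaving it was cut at an ancestor of the first or last element placed in it, and there are $O(\log n)$ such nodes. All elements of the interval except the last have their whole block inside it. So node $\nu$ contributes at most

$$\min\{k_\nu,\ \Delta+wk_\nu^{-1/3}\}\le\Delta+w^{3/4}$$

connections. Lemma 4 applies with $\Lambda=O(\log n)$ and gives

$$\text{area}=O\big(W^{1+11/d}\log^2n\big).\tag{3}$$

Every set used has size polynomial in $n$, so the compiler runs in polynomial time. Its output specifies the distance and rotation of each component along each beam, which is the information a path-based script requires.

## 4 Applications

Suppose every sub-netlist of $m$ elements has $\beta=O(m^\alpha)$. Summing (2) depth by depth and applying (3) gives area $O(n^{\max(1,4\alpha/3)+\varepsilon})$.

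The table combines this bound and Theorem 2 with the standard cut widths of each family. The last column is optimal up to $\varepsilon$ in the exponent.

| Connection pattern | $\beta$ | Grid layouts | This compiler |
|---|---|---|---|
| Expander on $n$ elements (worst case) | $\Theta(n)$ | $\Omega(n^2)$ | $O(n^{4/3+\varepsilon})$ |
| Butterfly interferometer on $N$ modes | $\Theta(N)$ | $\Omega(N^2)$ | $O(N^{4/3+\varepsilon})$ |
| Three-dimensional cubic lattice | $\Theta(n^{2/3})$ | $\Omega(n^{4/3})$ | $O(n^{1+\varepsilon})$ |
| Four-dimensional cubic lattice | $\Theta(n^{3/4})$ | $\Omega(n^{3/2})$ | $O(n^{1+\varepsilon})$ |

## 5 Scalable Optical Design

We now show that no layout can be much smaller. The key estimate is proved in the Supplementary Information.

**Lemma 5 (rays).** Let $0<\delta\le1$, and let $(x_i,y_i,a_i)\in[0,1]^3$ with $x_1\le\dots\le x_n$. Suppose $|y_j-y_i-a_i(x_j-x_i)|\ge\delta$ whenever $i<j$. Then $n\le C_\varepsilon\delta^{-3/2-\varepsilon}$.

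**Lemma 6.** If $G$ has a layout of area $A$, then any sub-netlists $G_1,\dots,G_m$ with disjoint element sets satisfy

$$\sum_i\beta(G_i)^{4/3}\le C_\varepsilon A^{1+\varepsilon}.$$

*Proof.* Let the plate have horizontal side $L_1$ and vertical side $L_2$, with $L_1\ge L_2\ge1$.

**Counting long segments.** We claim that for $r\ge1/2$, the number of segments of length at least $r$ with an endpoint in a given disk of radius $r$ is

$$O\big(\min(r,L_2)^{3/2+\varepsilon}\big).\tag{4}$$

This is immediate for $r<4$. Otherwise keep one segment per mount, losing a factor of at most $\Delta$.

If $r<2L_2$, cover the disk by $O(1)$ squares of side $r/4$ and sort the segments by the octant of their direction. After a symmetry, those in one class head right with slopes in $[0,1]$. Each extends horizontally beyond its square, so the clearance rule gives the hypothesis of Lemma 5 with $\delta=4/r$.

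If $r\ge2L_2$, the slopes are at most $2L_2/r$ in absolute value. Use rectangles of size $r/4$ by $L_2$ instead, rescaled to the unit square, with $\delta=1/L_2$. This proves (4).

**Total weight.** Give a segment of length $\ell$ the weight $\sqrt\ell$. Cover the plate by disks of radius $r$ and apply (4). Segments with length in $[r,2r)$ have total weight $O(Ar^\varepsilon)$ if $r\le L_2$, and $O(AL_2^\varepsilon\sqrt{L_2/r})$ otherwise. Summing over dyadic $r$, the whole layout has weight $O(A^{1+\varepsilon})$.

**Cutting a sub-netlist.** Sub-netlists with fewer than 40 elements contribute $O(n)=O(A)$ in total. For a larger $G_i$, let $\omega_i$ be the weight of its segments.

Following [15], take a smallest disk containing at least $1/20$ of its elements. Its radius $\rho$ is at least $1/2$. The concentric disk of radius $2\rho$ is covered by 16 disks of radius less than $\rho$, so it contains at most $16/20$ of the elements. Every concentric circle with radius in $[\rho,2\rho]$ therefore gives a cut admissible for $\beta(G_i)$.

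Choose this radius uniformly at random. Each cut connection has a segment with one end inside the circle and one outside. For a segment of length $\ell$, this happens with probability at most $\min(1,\ell/\rho)$. Hence

$$\beta(G_i)\le\sum\min(1,\ell/\rho),$$

where the sum is over segments of $G_i$ with an endpoint in the disk of radius $2\rho$.

We bound this sum in two ways. It is at most $\omega_i/\sqrt\rho$. Also, by (4), lengths at least $\rho$ contribute $O(\rho^{3/2+\varepsilon})$, and each dyadic length $r<\rho$ contributes $O\big((r/\rho)(\rho/r)^2r^{3/2+\varepsilon}\big)$. So the sum is $O(\rho^{3/2+\varepsilon})$.

Multiply the first bound by the cube root of the second. Since $\rho\le2A$, this gives $\beta(G_i)^{4/3}=O(\omega_iA^\varepsilon)$. Summing over $i$ and halving $\varepsilon$ finishes the proof. ∎

*Proof of Theorem 2(b, c).* Part (b) is Lemma 6 with $m=1$.

Part (c) is Thompson's argument [4]. Two parallel segments crossing a common perpendicular are at least 1 apart, since otherwise the one that ends first has a mount too close to the other. A vertical cut with one small jog can therefore bisect the elements while meeting $O(L_2)$ beams. Thus $A\ge L_2^2\ge c\beta(G)^2$. ∎

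*Proof of Theorem 1.* The sub-netlists at each depth of the tree in Section 3.6 are disjoint. Lemma 6 and (2) give

$$W=O\big(A^*(G)^{1+1/d}\log^{7/3}n\big).$$

Theorem 2(a) gives $A^*(G)=O(n^2)$. So (3) is at most $Cn^{O(1/d)}A^*(G)$, with an absolute constant in the exponent. Take $d$ to be a sufficiently large power of two of order $1/\varepsilon$. The statements about mirrors follow from Lemmas 3 and 4. ∎

## 6 Discussion

Free-space layout can be fully automated with a near-optimal area guarantee for every netlist. Its scaling exponent is $4/3$, compared with 2 for grid layout.

The result has three limits. First, the constants are large, and we claim no saving for baseplates of today's size. Second, the compiler guarantees connectivity and clearance but does not match optical path lengths. Assemblies with fixed internal spacings must be supplied as single modules. The upper bounds allow this whenever each module has a fan-out of bounded size.

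Third, the model uses rays at one height with one reflection per mirror. The lower bound does not cover large mirrors shared by many beams. The upper bound applies while diffraction keeps beam widths within the clearance unit. At a fixed wavelength, the wave-optical limit of Ozaktas and Goodman [16] eventually takes over.

It remains open whether the factor $n^\varepsilon$ can be made polylogarithmic, and whether the exponent $4/3$ can be reached with a number of mirrors per connection independent of $\varepsilon$.

## References

1. J. Myers et al., *Qubit operations using a modular optical system engineered with PyOpticL: a code-to-CAD optical layout tool*, arXiv:2501.14957.
2. S. Choi et al., *A framework for closed-loop robotic assembly, alignment and self-recovery of precision optical systems*, arXiv:2603.21496.
3. H. Zhou et al., *End-to-end physical design automation flow for yield-optimized inverse-designed large-scale electronic-photonic integrated circuits*, arXiv:2604.15493.
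4. C. D. Thompson, *Area-time complexity for VLSI*, STOC (1979).
5. S. N. Bhatt and F. T. Leighton, *A framework for solving VLSI graph layout problems*, J. Comput. Syst. Sci. 28 (1984).
6. G. Even, S. Guha and B. Schieber, *Improved approximations of crossings in graph drawings and VLSI layout areas*, SIAM J. Comput. 32 (2002).
7. M. A. Bekos et al., *Grid drawings of graphs with constant edge-vertex resolution*, arXiv:2005.02082.
8. A. Cohen, C. Pohoata and D. Zakharov, *Lower bounds for incidences*, Invent. Math. (2025), arXiv:2409.07658.
9. C. Pohoata, *The sharp exponent for the minimal distance problem*, arXiv:2607.20422.
10. Z. Hunter, C. Pohoata, J. Verstraëte and S. Zhang, *Large point-line matchings and small Nikodym sets*, arXiv:2601.19879.
11. F. A. Behrend, *On sets of integers which contain no three terms in arithmetical progression*, PNAS 32 (1946).
12. V. E. Beneš, *Mathematical Theory of Connecting Networks and Telephone Traffic* (1965).
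13. C. E. Leiserson, *Fat-trees: universal networks for hardware-efficient supercomputing*, IEEE Trans. Comput. C-34 (1985).
14. T. Leighton and S. Rao, *Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms*, J. ACM 46 (1999).
15. S. Har-Peled, *A simple proof of the existence of a planar separator*, arXiv:1105.0103.
16. H. M. Ozaktas and J. W. Goodman, *Lower bound for the communication volume required for an optically interconnected array of points*, J. Opt. Soc. Am. A 7, 2100 (1990).

## Supplementary Information: Proof of Lemma 5

The framework of boxes, regularization and a limiting Lipschitz function comes from [8]. We adapt the counting to respect the order of the points, and give a direct argument for the last stage. Notation in this section is independent of the main text.

We use the following result.

**High–low inequality [8, Theorem 1.7].** There is a fixed function $\eta$ with values in $[0,1]$, equal to 1 on $[-0.4,0.4]$ and to 0 outside $[-0.6,0.6]$, with this property. For points $P\subset[-1,1]^2$ and lines $L$ meeting that square, put $I(\xi)=\sum_{p,\ell}\eta(\operatorname{dist}(p,\ell)/\xi)$. Then

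$$\left|\frac{I(\xi)}{\xi}-\frac{I(\xi/2)}{\xi/2}\right|\le C\big(|P||L|M_PM_L\,\xi^{-3}\big)^{1/2}.$$

Here $M_P$ is the largest number of points in a disk of radius $\xi$. Likewise, $M_L$ is the largest number of lines in a ball of radius $\xi$, measured by angle and distance from the origin.

### S1 Boxes and Regularization

The $(u,w)$-*box* centered at $(x_0,y_0,a_0)$ is defined by

$$|x-x_0|\le u,\qquad|a-a_0|\le w,\qquad|y-y_0-a_0(x-x_0)|\le uw.$$

Let $m(u,w)$ be the largest number of our triples in such a box. It is nondecreasing in both variables.

For $u'\le u$ and $w'\le w$, a constant enlargement of a $(u,w)$-box is covered by $O((uw/u'w')^2)$ boxes of type $(u',w')$. A box with $uw\le\delta/10$ contains at most one triple. Hence $m(u,w)=O(1)$ when $uw=\delta$, and $n=O(\delta^{-2})$.

Partition the triples into $(u,w)$-*cells* according to

$$\lfloor x/u\rfloor,\qquad\lfloor a/w\rfloor,\qquad\big\lfloor(y-w\lfloor a/w\rfloor x)/(uw)\big\rfloor.$$

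A cell lies in a constant enlargement of the box centered at any of its members. Each box meets $O(1)$ cells.

If the lemma fails, there are examples with $\delta\to0$ and $n\ge\delta^{-\gamma}$ for a fixed $\gamma>3/2$. Put $g=\lfloor\log\log(1/\delta)\rfloor$, and call $\delta^{i/g}$, for $0\le i\le g$, the *grid scales*. They define $Q=(g+1)^2$ partitions into cells.

Classify the triples by the dyadic sizes of their $Q$ cells and keep the largest class. It has at least $n/Z$ members, where $Z=(C\log(1/\delta))^Q=\delta^{-o(1)}$. Then repeatedly delete any cell that retains less than a fraction $1/(2QZ)$ of its original members. This removes at most $n/(2Z)$ triples.

From now on $m$ refers to the remaining triples. We have $m(1,1)\ge\delta^{-\gamma+o(1)}$. At grid scales, every nonempty cell has at least $\delta^{o(1)}m(u,w)$ members.

### S2 Counting Forward Incidences

We claim that for grid scales $u,w,\theta$ with $\theta<1$ and $uw\theta^2\ge\delta$,

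$$\frac{m(u\theta,w)\,m(u,w\theta)}{m(u\theta,w\theta)}\le\delta^{-o(1)}\max_{\delta/(uw)\le\xi\le\theta}\big(\xi^{-3}m(u\xi,w)\,m(u,w\xi)\big)^{1/2}.\tag{5}$$

Call an index $k$ *central* if at least a quarter of its $(u,w\theta)$-cell has index at most $k$, and at least a quarter of its $(u\theta,w)$-cell has index at least $k$. At least half of all indices are central. Fix a $(u,w)$-cell in which at least half are central.

Let $Y$ consist of the triples in an enlarged box around this cell, large enough to contain the two smaller cells of each of its members. Then $|Y|=O(m(u,w))$. Shear and rescale the plane so that the points of $Y$ lie in $[-1,1]^2$ and the slopes are $O(1)$. Call the resulting points and lines $p_i$ and $\ell_i$, and put

$$I^+(\xi)=\sum_{i\le j\text{ in }Y}\eta(\operatorname{dist}(p_j,\ell_i)/\xi).$$

**Lower estimate.** Take a central $k$ in the fixed cell, an index $i\le k$ in its $(u,w\theta)$-cell, and an index $j\ge k$ in its $(u\theta,w)$-cell. In the original coordinates,

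$$y_j-y_i-a_i(x_j-x_i)=O(uw\theta).$$

So the pair $(i,j)$ contributes 1 to $I^+(C\theta)$.

For given $i$ and $j$, the possible triples $k$ have $x_k$ within $u\theta$ of $x_j$ and $a_k$ within $w\theta$ of $a_i$. Their points also lie within $O(uw\theta)$ of line $i$. They are therefore covered by $O(1/\theta)$ boxes of type $(u\theta,w\theta)$. It follows that

$$\frac{I^+(C\theta)}{\theta}\ge\delta^{o(1)}\,m(u,w)\,\frac{m(u\theta,w)\,m(u,w\theta)}{m(u\theta,w\theta)}.$$

**Upper estimate.** Repeatedly halve the ordered set $Y$. This splits $\{(i,j):i\le j\}$ into product sets $U\times V$ arranged in $O(\log(1/\delta))$ layers, with the diagonal forming one layer. In each layer, $\sum\sqrt{|U||V|}\le|Y|$.

Apply the high–low inequality to each product, using $M_P=O(m(u\xi,w))$ and $M_L=O(m(u,w\xi))$. This gives

$$\left|\frac{I^+(\xi)}{\xi}-\frac{I^+(\xi/2)}{\xi/2}\right|\le\delta^{-o(1)}|Y|\big(\xi^{-3}m(u\xi,w)\,m(u,w\xi)\big)^{1/2}.$$

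Sum over dyadic $\xi$ from $C\theta$ down to a small constant multiple $\xi_0$ of $\delta/(uw)$. At that scale the hypothesis of the lemma leaves only the terms $i=j$, so $I^+(\xi_0)/\xi_0=|Y|/\xi_0\le|Y|\xi_0^{-3/2}$. Comparing the two estimates proves (5).

### S3 The Limiting Function

On the triangle $T=\{p\in[0,1]^2:|p|=p_1+p_2\le1\}$, consider

$$\frac{\log m(\delta^{p_1},\delta^{p_2})}{\log(1/\delta)}-\frac32(1-|p|).$$

By the covering bound, these functions are uniformly Lipschitz up to an error $o(1)$. A subsequence converges uniformly to a function $E$ with some Lipschitz constant $L$. We have $E(0)=c>0$, and $E(p)=0$ when $|p|=1$.

Write $\bar E_p(t)=\tfrac12[E(p+(t,0))+E(p+(0,t))]$. The grid scales become dense, so (5) yields

$$2\bar E_p(t)-E(p+(t,t))\le\max_{t\le s\le1-|p|}\bar E_p(s)\qquad\text{for }0<t\le\tfrac12(1-|p|).\tag{6}$$

We show that this is impossible. Let $p_0$ maximize $E(p)+c|p|/2$ on $T$. Comparing with $p=0$ shows that $|p_0|<1$. Moreover,

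$$E(p)\le E(p_0)-\tfrac c2(|p|-|p_0|)\quad\text{on }T.\tag{7}$$

Call $p$ *descending* if $E(p+(r,r))\le E(p)-cr/2$ for all $r\ge0$ with $p+(r,r)\in T$. The descending points form a closed set.

Fix a small $\zeta>0$. For $0<v<\zeta$, put

$$\phi(r)=E(p_0+(v,0)+(r,r))+cr/2.$$

Then $\phi(0)\ge E(p_0)-L\zeta$, and (7) gives $\phi(r)\le E(p_0)-cr/2$. For each level $h\in[E(p_0)-2L\zeta,\ E(p_0)-L\zeta]$, take the last $r$ with $\phi(r)\ge h$. It satisfies $r\le4L\zeta/c$ and $\phi(r)=h$, and it gives a descending point.

A Lipschitz function cannot map a null set onto an interval, so these values of $r$ have positive measure. By Fubini's theorem, the descending points within $O(\zeta)$ of $p_0$ have positive area. By Rademacher's theorem, $E$ is differentiable at one such point $p$ in the interior of $T$. At this point,

$$\kappa=-(\partial_1E+\partial_2E)(p)\ge c/2.$$

For small $t>0$, let $t^*$ maximize $\bar E_p$ on $[t,1-|p|]$. If $\zeta$ was chosen small enough, (7) puts $\bar E_p(s)$ below $E(p)$ by a fixed amount for all $s\ge(1-|p|)/2$. Since $\bar E_p(t)\to E(p)$ as $t\to0$, we have $t^*<(1-|p|)/2$ for small $t$.

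Applying (6) at $t^*$ now gives

$$E(p)-O(t)\le\bar E_p(t)\le\bar E_p(t^*)\le E(p+(t^*,t^*))\le E(p)-ct^*/2.$$

Hence $t^*=O(t)$, and so $t^*\to0$ as $t\to0$. Differentiability then gives

$$\bar E_p(t^*)-E(p+(t^*,t^*))=\kappa t^*/2+o(t^*)>0,$$

which contradicts the preceding chain. This proves Lemma 5. ∎
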